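\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title{Cyclotomic integers and\\ Van der Geer--Van der Vlugt curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Takeuchi and Tsushima on the
$L$-polynomials, supersingularity, maximality and minimality of
Van der Geer--Van der Vlugt curves.
It consists of two counts of fixed points and Kronecker's theorem on roots
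of unity. The argument is the same in every characteristic, and no Gauss sum
has to be evaluated.
\end{abstract}

\section{Introduction}

Let $p_0$ be a prime number, $p$ a power of $p_0$, and $q=p_0^f$ a power
of $p$. Fix an algebraic closure $\F$ of $\F_q$ and a prime $\ell\neq p_0$.
For a smooth projective geometrically connected curve $C$ over $\F_q$, the
geometric Frobenius $\Fr_q$ acts on $H^1(C_{\F},\Ql)$, and we put
\[
L_{C/\F_q}(T):=\det\bigl(1-\Fr_qT;H^1(C_{\F},\Ql)\bigr).
\]
One calls $C$ supersingular when every reciprocal root of this polynomial is
the product of $q^{1/2}$ and a root of unity.

Take $R(x)=\sum_{i=0}^e a_ix^{p^i}\in\F_q[x]$ with $a_e\neq0$ and
$(p_0,e)\neq(2,0)$. The Van der Geer--Van der Vlugt curve $\overline{C}_R$
is the smooth projective model of the affine curve
\[
C_R\colon\ y^p-y=xR(x).
\]
For $p=p_0$, its supersingularity was proved in \cite{GV} by means of
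successive quotients; see also \cite{BHMSSV}.
Takeuchi and Tsushima \cite{TT} treated arbitrary $p$. They split the
cohomology into lines by using rank one sheaves and the
Grothendieck--Ogg--Shafarevich formula. For odd $p_0$ they reduce the
Frobenius eigenvalue on each line to a quadratic Gauss sum, once by Laumon's
product formula and once by a chain of quotient curves. For $p_0=2$ they
factor the eigenvalue in $\Z[\sqrt{-1}]$.
Later, Ito, Takeuchi and Tsushima found closed formulae for $p_0=2$ by using
Witt vectors \cite{ITT1,ITT2}, and a shorter route to the Gauss sums for odd
$p_0$ by factoring additive polynomials \cite{ITT3}. A general framework,
based on the duality of perfect unipotent groups, is given in \cite{Ta}.

In this paper, we show that the main theorems of \cite{TT} can be proved
without any reduction to a known sum. Each eigenvalue $\tau$ is an integer of
the field of $2p_0$-th roots of unity, and $\tau\overline{\tau}=q$. This field
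has only one prime above $p_0$. Hence $\tau^2/q=\tau/\overline{\tau}$ is a
unit, and so a root of unity. Whether the curve becomes maximal or minimal
over $\F_{q^{2p_0}}$ depends only on whether $q$ is a square in this field.

To state the theorems, put
\begin{align*}
E_R(x)&:=R(x)^{p^e}+\sum_{i=0}^e(a_ix)^{p^{e-i}},\\
H_R&:=\{(a,b)\in C_R(\F)\mid E_R(a)=0\}.
\end{align*}
As we recall in Section \ref{s2}, $H_R$ is a group acting on the curve, and
$Z:=\{0\}\times\F_p$ is a central subgroup. We identify $Z$ with $\F_p$.
Choose a maximal abelian subgroup $A_R$ of $H_R$; it contains $Z$.
We write $G^\vee$ for the group of $\Ql^\times$-valued characters of a finite
abelian group $G$, and $A_\psi^\vee\subset A_R^\vee$ for the set of extensions
of $\psi\in\F_p^\vee$.

\begin{theorem}[{\cite[Theorem 1.1]{TT}}]\label{t1}
Suppose that $A_R\subset\F_q^2$. Let $\psi\in\F_p^\vee\setminus\{1\}$ and
$\xi\in A_\psi^\vee$. Then the $\xi$-eigenspace of
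$H^1(\overline{C}_{R,\F},\Ql)$ is a line, and the eigenvalue $\tau_\xi$ of
$\Fr_q$ on it is $q^{1/2}$ times a root of unity. Moreover,
\[
L_{\overline{C}_R/\F_q}(T)=\prod_{\psi\in\F_p^\vee\setminus\{1\}}\
\prod_{\xi\in A_\psi^\vee}(1-\tau_\xi T).
\]
In particular, $\overline{C}_R$ is supersingular.
\end{theorem}

A curve $C$ is $\F_{q^n}$-maximal (resp.\ $\F_{q^n}$-minimal) when
$|C(\F_{q^n})|$ attains the upper (resp.\ lower) Hasse--Weil bound. This means
that $\tau^n=-q^{n/2}$ (resp.\ $\tau^n=q^{n/2}$) for all reciprocal roots
$\tau$ of $L_{C/\F_q}(T)$.

\begin{theorem}[{\cite[Theorem 1.2]{TT}}]\label{t2}
Suppose that $A_R\subset\F_q^2$.
\begin{itemize}
\item[(1)] $\overline{C}_R$ is $\F_{q^{4p_0}}$-minimal.
\item[(2)] If $f$ is odd and $p_0\not\equiv1\pmod4$, then $\overline{C}_R$ is
$\F_{q^{2p_0}}$-maximal. Otherwise it is $\F_{q^{2p_0}}$-minimal.
\item[(3)] If $p_0=2$ and $H_R\subset\F_q^2$, then $f$ is even and
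$\overline{C}_R$ is $\F_{q^2}$-minimal.
\end{itemize}
\end{theorem}

The second half of (2) is implicit in \cite[\S3.2]{TT}, so our contribution
lies in the proof. We also obtain $\tau_\xi$ as a character sum
(Proposition \ref{sum}). Its closed forms in \cite{TT,ITT1,ITT2,ITT3} are not
part of the two theorems, and we neither use nor reprove them.

The closest earlier argument is the one for $p_0=2$ in \cite[\S3.2]{TT}, which
we extend to all $p_0$. The decomposition under $A_R$ and the use of Schur's
lemma for (3) also come from \cite{TT}. We obtain the decomposition from
Weil's relation between $H^1$ and ramification
(cf.\ \cite[Chapter VI, \S4]{Se}), so that we need neither the sheaves of
\cite{TT} nor the non-degeneracy of the commutator pairing of $H_R$.
That a character of multiplicity one yields a Frobenius eigenvalue equal to a
character sum is a classical principle; see \cite[\S I]{Ka}.
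The use of Kronecker's theorem in Lemma \ref{kr} is familiar from the theory
of bent functions \cite{KSW}. Other criteria for supersingularity in terms of
symmetries are found in \cite{As} and \cite[\S12]{IS}.

\section{Van der Geer--Van der Vlugt curves}\label{s2}

We begin with the group $H_R$, which goes back to \cite{GV}, in the
coordinates of \cite[\S2]{TT}. The polynomial
\[
f_R(x,y):=-\sum_{i=0}^{e-1}\Bigl((xR(y))^{p^i}
+\sum_{j=0}^{e-i-1}(a_ix^{p^i}y)^{p^j}\Bigr)\in\F_q[x,y]
\]
is $\F_p$-bilinear. The sums in $f_R^p-f_R$ telescope, which gives
\begin{equation}\label{id}
f_R(x,y)^p-f_R(x,y)=xR(y)+yR(x)-x^{p^e}E_R(y).
\end{equation}
By bilinearity, the rule
\begin{equation}\label{law}
(x,y)\cdot(a,b):=(x+a,\ y+b+f_R(x,a))
\end{equation}
makes $\F^2$ a group in which $Z$ is central. By \eqref{id}, right translation
by an element of $H_R$ preserves $C_R(\F)$. As $E_R$ is additive, the finite
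set $H_R$ is closed under multiplication. Thus $H_R$ is a subgroup, and it
acts freely on $C_{R,\F}$ from the right.

\begin{lemma}\label{gp}
We have $|H_R|=p^{2e+1}$ and $|A_R|\geq p^{e+1}$. Every $g\in H_R$ satisfies
$g^{2p_0}=1$.
\end{lemma}
\begin{proof}
The polynomial $E_R$ is $\F_p$-linear of degree $p^{2e}$. Its derivative is
$a_e$ for $e\geq1$ and $2a_0$ for $e=0$, hence is non-zero. So its roots form
an $\F_p$-space $V\simeq H_R/Z$ of dimension $2e$.

The commutator of $(a,b),(a',b')\in H_R$ lies in $Z$ and equals
$f_R(a,a')-f_R(a',a)$. This is an $\F_p$-bilinear form on $V$. Since $A_R$ is
its own centralizer, its image $U\subset V$ satisfies $U=U^\perp$. Hence $U$
is a subspace with $\dim U\geq 2e-\dim U$, and $|A_R|=p|U|\geq p^{e+1}$.

For the last claim, take $n=2p_0$ in
$(a,b)^n=\bigl(na,\,nb+\binom n2f_R(a,a)\bigr)$.
\end{proof}

The degree $d:=p^e+1$ of $xR(x)$ is prime to $p_0$. Let $v$ be the normalized
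valuation at a point of $X:=\overline{C}_{R,\F}$ above $x=\infty$. The
equation of $C_R$ gives $pv(y)=dv(x)$, and $0<-v(x)\leq p$. Therefore
\begin{equation}\label{val}
v(x)=-p,\qquad v(y)=-d.
\end{equation}
So the covering $x\colon X\to X/Z=\mathbb{P}^1$ is totally ramified there, and
$X\setminus C_{R,\F}$ is a single point $\infty$.

The group $H_R$ acts on $W:=H^1(X,\Ql)$ by pull-back, and $\Fr_q$ acts as the
pull-back by the morphism $\Phi\colon(x,y)\mapsto(x^q,y^q)$ of degree $q$.
We use three standard facts on the cohomology of curves
(see \cite[Chapters V and VI]{Mi}). Let $\phi\colon X\to X$ be a non-constant
morphism over $\F$.
\begin{itemize}
\item[(a)] (Lefschetz formula.) If $\phi\neq\mathrm{id}$, then
$\Tr(\phi^*;W)=1+\deg\phi-N(\phi)$. Here $N(\phi)$ is the number of fixed
points, a fixed point with formal uniformizer $\pi$ being counted
$\mathrm{ord}_\pi(\phi^*\pi-\pi)$ times.
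\item[(b)] (Poincar\'e duality.) The cup product is a perfect pairing on $W$,
and $\langle\phi^*w,\phi^*w'\rangle=\deg\phi\cdot\langle w,w'\rangle$.
\item[(c)] For a finite group $G$ acting on $X$, we have
$W^G\simeq H^1(X/G,\Ql)$. In particular, $W^Z=0$.
\end{itemize}

\begin{lemma}\label{tr}
For $g\in H_R$, we have
\[
\Tr(g;W)=\begin{cases}
(p-1)p^e & \text{if } g=1,\\
-p^e & \text{if } g\in Z\setminus\{1\},\\
0 & \text{if } g\notin Z.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $g=(a,b)\neq1$. Its only fixed point is $\infty$. We have $g^*y=y+h(x)$
with $h(x):=f_R(x,a)+b$. If $a=0$, then $h$ is a non-zero constant and
$v(h)=0$. If $a\neq0$, then $e\geq1$ and \eqref{id} shows that $p\deg h=p^e$,
so that $v(h)=-p^e$.

By \eqref{val} and $p_0\nmid d$, there is a formal uniformizer $\pi$ at
$\infty$ with $y=\pi^{-d}$. The unit $u:=g^*\pi/\pi$ satisfies
$u^{-d}=1+h/y$. Also $u\equiv1\pmod\pi$, because the order of $g$ is a power
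of $p_0$. Using $p_0\nmid d$ again, we get
\[
N(g)=1+v(u-1)=1+v(u^{-d}-1)=1+d+v(h).
\]
Now (a) gives $\Tr(g;W)=-p^e-v(h)$, as claimed. The value at $g=1$ follows,
since $\sum_{z\in Z}\Tr(z;W)=0$ by (c).
\end{proof}

Let $W_\psi$ and $W_\xi$ denote the eigenspaces in $W$ of
$\psi\in\F_p^\vee$ and $\xi\in A_R^\vee$. Since $W^Z=0$, we have
\begin{equation}\label{dec}
W=\bigoplus_{\psi\in\F_p^\vee\setminus\{1\}}W_\psi,\qquad
W_\psi=\bigoplus_{\xi\in A_\psi^\vee}W_\xi.
\end{equation}

\begin{corollary}\label{one}
Let $\psi\neq1$ and $\xi\in A_\psi^\vee$. Then $\dim W_\xi=1$, and $W_\psi$ is
an irreducible representation of $H_R$.
\end{corollary}
\begin{proof}
The character of $W_\psi$ is
$g\mapsto p^{-1}\sum_{z\in Z}\psi(z)^{-1}\Tr(gz;W)$. By Lemma \ref{tr}, it is
$p^e\psi$ on $Z$ and zero elsewhere. Hence $\dim W_\xi=p^{e+1}/|A_R|$. This
positive integer is at most $1$ by Lemma \ref{gp}. The inner product of the
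character with itself is $p\cdot p^{2e}/|H_R|=1$, so $W_\psi$ is irreducible.
\end{proof}

\section{The eigenvalues $\tau_\xi$}

From here on, suppose that $A_R\subset\F_q^2$. Then $\Phi$ commutes with $A_R$
by \eqref{law}. So for $\psi\neq1$ and $\xi\in A_\psi^\vee$, the operator
$\Fr_q$ acts on the line $W_\xi$ by a scalar $\tau_\xi$.

Let $\mu\subset\Ql^\times$ be the group of $2p_0$-th roots of unity and
$K:=\Q(\mu)$. We write $\alpha\mapsto\overline{\alpha}$ for the automorphism
of $K$ which inverts the elements of $\mu$. Under every embedding
$K\hookrightarrow\mathbb{C}$, it becomes complex conjugation.

\subsection{A formula for $\tau_\xi$ in terms of fixed points}

For $g\in A_R$, the group $A_R$ acts freely on the set
\[
S_g:=\{P\in C_R(\F)\mid\Phi(P)=P\cdot g\}.
\]
Let $n_g$ be the number of orbits.

\begin{proposition}\label{sum}
\begin{itemize}
\item[(1)] We have $\tau_\xi=-\sum_{g\in A_R}n_g\,\xi(g)$.
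\item[(2)] We have $\tau_\xi\in\Z[\mu]$,
$\overline{\tau_\xi}=\tau_{\xi^{-1}}$ and $\tau_\xi\overline{\tau_\xi}=q$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The morphism $P\mapsto\Phi(P)\cdot g^{-1}$ has degree $q$, and its fixed
locus is the finite set $S_g\cup\{\infty\}$. Its differential vanishes, so
each fixed point is simple. By (a), we get
$\Tr(\Fr_q\,g^{-1};W)=q-|A_R|n_g$. The projector onto $W_\xi$ is
$|A_R|^{-1}\sum_g\xi(g)g^{-1}$, and $\sum_g\xi(g)=0$. Thus
\[
\tau_\xi=\frac1{|A_R|}\sum_{g\in A_R}\xi(g)\bigl(q-|A_R|n_g\bigr)
=-\sum_{g\in A_R}n_g\,\xi(g).
\]

(2) By Lemma \ref{gp}, $\xi$ takes values in $\mu$. So (1) gives the first two
claims. By (b), the cup product is $A_R$-invariant, hence pairs $W_\xi$
perfectly with $W_{\xi^{-1}}$. Applying (b) to $\Phi$, we obtain
$\tau_\xi\tau_{\xi^{-1}}=q$.
\end{proof}

\subsection{Cyclotomic integers of absolute value $q^{1/2}$}

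The field $K$ is the $p_0$-th cyclotomic field for odd $p_0$, and is
$\Q(\sqrt{-1})$ for $p_0=2$. We recall three of its basic properties
(see \cite[Chapters 1 and 2]{Wa}). It has exactly one prime above $p_0$. Its
roots of unity are the elements of $\mu$. Its only quadratic subfield is
$\Q(\sqrt{p_0})$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-p_0})$ according as
$p_0\equiv1$, $2$ or $3\pmod4$. By the last property,
\begin{equation}\label{sq}
q\text{ is a square in }K\iff f\text{ is even or }p_0\equiv1\pmod4.
\end{equation}
We also recall Kronecker's theorem \cite[Lemma 1.6]{Wa}: an algebraic integer
whose complex conjugates all have absolute value $1$ is a root of unity.

\begin{lemma}\label{kr}
Let $\tau\in\Z[\mu]$ satisfy $\tau\overline{\tau}=q$. Then
\[
\tau^{2p_0}=\begin{cases}
q^{p_0} & \text{if $q$ is a square in $K$},\\
-q^{p_0} & \text{otherwise}.
\end{cases}
\]
\end{lemma}
\begin{proof}
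Since $\tau$ divides $q$, the ideal $(\tau)$ is a power of the unique prime
above $p_0$. Hence $(\tau)=(\overline{\tau})$, and
$\zeta:=\tau/\overline{\tau}=\tau^2/q$ is an algebraic integer. As
$\zeta\overline{\zeta}=1$, Kronecker's theorem shows that $\zeta\in\mu$.

The group $\mu$ is cyclic of order $2p_0$. So $\zeta^{p_0}$ is $1$ if $\zeta$
is a square in $\mu$, and is $-1$ otherwise. A square root of $\zeta$ in $K$
necessarily lies in $\mu$, and $\zeta=\tau^2/q$ has one exactly when $q$ does.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
The product formula for $L_{\overline{C}_R/\F_q}(T)$ follows from \eqref{dec}
and Corollary \ref{one}. By Proposition \ref{sum}(2), Lemma \ref{kr} and
\eqref{sq}, every $\tau_\xi$ satisfies
\[
\tau_\xi^{2p_0}=\begin{cases}
-q^{p_0} & \text{if $f$ is odd and $p_0\not\equiv1\pmod4$},\\
q^{p_0} & \text{otherwise}.
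\end{cases}
\]
This proves Theorem \ref{t1} and Theorem \ref{t2}(2). Squaring gives
Theorem \ref{t2}(1).

Finally, let $p_0=2$ and $H_R\subset\F_q^2$. Then $\Fr_q$ commutes with $H_R$,
so it is a scalar on $W_\psi$ by Corollary \ref{one} and Schur's lemma. Since
$\psi=\psi^{-1}$, the space $W_\psi$ contains $W_{\xi^{-1}}$ along with
$W_\xi$. Therefore $\tau_\xi^2=\tau_\xi\tau_{\xi^{-1}}=q$. So
$\overline{C}_R$ is $\F_{q^2}$-minimal, and $f$ is even by \eqref{sq}.
\end{proof}

\begin{example}
Let $q=p$ and $R(x)=x^p-x$ (cf.\ \cite[\S3.3]{TT}). We have $f_R(x,a)=ax$ for
$a\in\F_p$, and we may take $A_R=\F_p^2$. A point of $S_{(a,b)}$ satisfies
$x^p-x=a$ and $ax=y^p-y=ax+b$. Hence $n_{(a,b)}$ is $1$ for $b=0$ and is $0$
otherwise, so that $\tau_\xi=-\sum_{a\in\F_p}\xi(a,0)$. For $p=2$, this gives
$\tau_\xi=-1\pm\sqrt{-1}$. For odd $p$, we have $\xi(a,b)=\psi(b+ca-a^2/2)$
with some $c\in\F_p$, and $-\tau_\xi$ is a quadratic Gauss sum.
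\end{example}

\begin{remark}
Let $U$ be as in the proof of Lemma \ref{gp}. The $A_R$-orbits in $C_R(\F)$
are the fibers of $(x,y)\mapsto\prod_{a\in U}(x-a)$. The fiber over $t$ is
stable under $\Phi$ exactly when $t\in\F_q$, and then $\Phi$ acts on it as an
element $g_t\in A_R$. So Proposition \ref{sum}(1) reads
$\tau_\xi=-\sum_{t\in\F_q}\xi(g_t)$. This is the Gauss sum attached to $\xi$
in \cite{TT}; for odd $p_0$, it is written out in \cite[Appendix A.2]{TT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{As}
Asvin G,
\emph{Supersingularity of motives with complex multiplication and a twisted
polarization}, arXiv:2208.11719.

\bibitem{BHMSSV}
I.~Bouw, W.~Ho, B.~Malmskog, R.~Scheidler, P.~Srinivasan and C.~Vincent,
\emph{Zeta functions of a class of Artin--Schreier curves with many
automorphisms}, in: Directions in Number Theory, Springer, 2016, 87--124.

\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
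\emph{Reed--Muller codes and supersingular curves.~I},
Compositio Math.\ \textbf{84} (1992), 333--367.

\bibitem{IS}
H.~Ito and S.~Schr\"oer,
\emph{Wild quotient surface singularities whose dual graphs are not
star-shaped}, arXiv:1209.3605.

\bibitem{ITT1}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\emph{The $L$-polynomials of van der Geer--van der Vlugt curves in
characteristic $2$}, arXiv:2505.22036.

\bibitem{ITT2}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\emph{Factorization of additive polynomials and van der Geer--van der Vlugt
curves in characteristic $2$}, arXiv:2605.16729.

\bibitem{ITT3}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\emph{Factorizations of linearized polynomials and extremal curves in odd
characteristic}, arXiv:2606.18577.

\bibitem{Ka}
N.~M.~Katz,
\emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums},
in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979),
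Tata Institute of Fundamental Research, 1981, 165--246.

\bibitem{KSW}
P.~V.~Kumar, R.~A.~Scholtz and L.~R.~Welch,
\emph{Generalized bent functions and their properties},
J.\ Combin.\ Theory Ser.~A \textbf{40} (1985), 90--107.

\bibitem{Mi}
J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{Se}
J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67,
Springer, 1979.

\bibitem{Ta}
D.~Takeuchi,
\emph{Quadratic $\ell$-adic sheaf and its Heisenberg group},
arXiv:2305.15164.

\bibitem{TT}
D.~Takeuchi and T.~Tsushima,
\emph{Gauss sums and Van der Geer--Van der Vlugt curves},
arXiv:2305.06117 (May 2023).

\bibitem{Wa}
L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, second edition,
Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}
\end{document}
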